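\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\UU}{{\cal U}}
\def\lan{\langle}
\def\ran{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Whitham averaging for individual solutions of the damped KdV equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve the weakly damped KdV equation
$$
\dot u+\nu|\p_x|^\alpha u+u_{xxx}-6uu_x=0,\quad x\in S^1,\quad \int u\,dx\equiv0,
$$
and let $I=(I_1,I_2,\dots)$ be its KdV actions. For linear friction, $\alpha=0$, we prove that the Whitham averaged equation describes $I(t)$ for \emph{every} initial datum in $L_2$, resonant or not, for all $t\ge0$, with an error of order $\nu$. Under a generic condition on the initial actions we also find the phases, and hence the asymptotics of the solution itself. For each $0<\alpha\le2$, which includes the KdV--Burgers equation, we prove that the averaging principle is false: it fails, along a sequence $\nu_j\to0$, for every initial datum in a non-empty open set.
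\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}\label{s0}

On the circle $S^1=\R/\Z$ the KdV equation
\begin{equation}\label{kdv}
\dot u+V(u)=0,\qquad V(u)=u_{xxx}-6uu_x,
\end{equation}
is integrable in the space $H^0$ of square integrable functions with zero mean. This space carries global complex coordinates $z=\Psi(u)$, $z_n=\sqrt{I_n}\,e^{i\vp_n}$, $n\ge1$, in which the equation reads
$$
\dot I=0,\qquad \dot\vp=W(I).
$$
So every solution winds on a torus $T_I$, usually of infinite dimension. See \cite{KaP} and Section~\ref{s2}.

Real waves are damped. The standard models \cite{OS70} have the form
\begin{equation}\label{damped}
\dot u+V(u)=-\nu|\p_x|^\alpha u,\qquad u(0)=u_0,
\end{equation}
where $0<\nu\le1$ and $0\le\alpha\le2$. Here $\alpha=0$ is linear friction, $\alpha=\frac12$ models a boundary layer, $\alpha=1$ Landau damping, and $\alpha=2$ viscosity. The actions now satisfy an equation $\dot I=\nu F(I,\vp)$. The \emph{Whitham averaging principle} says that, as functions of $\tau=\nu t$, they approach as $\nu\to0$ a solution of the averaged equation
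\begin{equation}\label{whi}
\frac{dI}{d\tau}=\lan F\ran(I),\qquad \lan F\ran(I)=\int F(I,\vp)\,d\vp .
\end{equation}

With one frequency such a principle holds for all solutions. With several frequencies it is obstructed by the resonances $k\cdot W(I)=0$, $k$ an integer vector. A solution is scattered by each resonance that it crosses, and may be captured by one. For this reason the classical theorems of Anosov, Kasuga and Neishtadt discard a $\nu$-dependent set of initial data. Even for the remaining data the error is in general no smaller than $\sqrt\nu$, so the phases are lost; see \cite{AKN}.

For KdV the principle has long been used formally \cite{Wh,FFM,Kri88}, and the difficulty with resonances was recognised \cite{Dob88}. Kuksin and Piatnitski \cite{KP08} pointed out that it had no rigorous justification. They treated a stochastic version, in which a noise of size $\sqrt\nu$ keeps the solution away from resonances; see also \cite{Ku10}. Without noise, Huang \cite{Hu13,Hu15} proved averaging for typical data, in the sense of measure, provided that the perturbed flow has a suitable quasi-invariant measure. He verified this for smoothing perturbations. See the survey \cite{HK14}, and see \cite{Hu26} for Hamiltonian perturbations, where the actions are confined by conservation of energy. None of these works says what a \emph{given} solution of \eqref{damped} does.

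We show that the answer depends on the damping in an unexpected way. For friction the averaged equation is $dI/d\tau=-2I$, and resonances play no role at all.\smallskip

\noindent{\bf Theorem A.} Let $\alpha=0$ and $u_0\in H^0$, $\|u_0\|_0\le R$. Then
$$
\big|e^{2\nu t}I_n(u(t))-I_n(u_0)\big|\le K(R)\,\nu\,n^{-3}\|u_0\|_0^3
\qquad\text{for all } t\ge0,\ n\ge1,\ \nu>0 .
$$

The order $\nu$ is optimal. It is small enough to recover the phases. Put $z^0=\Psi(u_0)$ and $I^0=I(u_0)$. Call a non-zero integer vector $k$ \emph{admissible} if its support is finite and lies in $\{n:I^0_n>0\}$, and $\sum nk_n=0$. Consider the condition
\smallskip

\noindent(N) \ for each admissible $k$ the function $r\mapsto k\cdot W(rI^0)$, $0\le r\le1$, is not identically zero.
\smallskip

\noindent The solution may start at a resonance and may cross infinitely many of them. Condition (N) only forbids it to stay at one for ever. It holds unless some admissible $k$ satisfies both $\sum n^3k_n=0$ and $\sum k_nI_n^0=0$. In particular, it holds if the non-zero actions are rationally independent.\smallskip

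\noindent{\bf Theorem B.} Let $\alpha=0$ and let $u_0\in H^0$ satisfy (N). Define
$$
z^\nu_n(t)=z_n^0\,\exp\Big(-\nu t+i\int_0^tW_n(e^{-2\nu t'}I^0)\,dt'+i\phi_n(\nu t)\Big),
$$
$$
\phi_n(\tau)=\int_0^\tau e^{-2s}\,dW_n(e^{-2s}I^0)\,C(u_0)\,ds,
$$
where $C=(C_1,C_2,\dots)$ is given by \eqref{Cn}. Then
$$
\sup_{t\ge0}\,e^{\nu t}\big\|u(t)-\Psi^{-1}(z^\nu(t))\big\|_0\to0\qquad\text{as }\nu\to0 .
$$

So the modulated multi-phase wave of Whitham's theory is the true solution, up to a small relative error, for data of any size and with infinitely many phases. Friction is the only member of the family \eqref{damped} for which averaging holds for all data.\smallskip

\noindent{\bf Theorem C.} Let $0<\alpha\le2$. There exist $T>0$ and a non-empty open set $U\subset H^3$ with the following property. For every $u_0\in U$ there is a sequence $\nu_j\to0$ along which the curves $\tau\mapsto I(u(\tau/\nu_j))$ converge uniformly on $[0,T]$ to a curve that does not satisfy \eqref{whi}.\smallskip

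Theorems A and B are proved in Section~\ref{s5}, and Theorem~C in Section~\ref{s6}. Averaging amounts to solving a homological equation along the KdV flow, which normally involves the small divisors $k\cdot W$. In Section~\ref{s3} we prove an identity which, for friction, trades differentiation along the KdV flow for differentiation along the flow of the single action $I_n$. That flow is periodic, so the homological equation is solved by one integration over a circle, with no divisors (Section~\ref{s4}). For $\alpha>0$ the cancellation breaks down at the resonance
\begin{equation}\label{five}
1+5+9=7+8,\qquad 1^3+5^3+9^3=7^3+8^3 .
\end{equation}
We compute the corresponding resonant term in Section~\ref{s7}. An intermediate value argument in the parameter $\nu$ then shows that the solution is captured.

The identity of Section~\ref{s3} is a form of the symmetry of currents (tau-symmetry) of the KdV hierarchy. Its kernel is the spatial mean of the two-point generating function of the hierarchy, cf.~\cite{BDY16}. That currents of conserved densities break integrability only weakly is known in physics, see \cite{DBD21,SM23,VMSM26}. That the phase shift comes from an $O(\nu)$ correction to the slow variables is known for formal one-phase solutions \cite{DM11}. Capture into resonance is a classical phenomenon in finite dimension \cite{AKN}.\medskip

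\textbf{Slowly varying coefficients}. Theorem~A is a case of Theorem~\ref{t5.1}, in which the friction coefficient varies slowly and may change sign. Consider
$$
\dot w+b_1(\nu t)w_{xxx}-6b_2(\nu t)ww_x=0
$$
with smooth $b_1,b_2>0$, the usual model for waves over a slowly varying bottom. The substitution $u=b_2w/b_1$ and the new time $\int b_1\,dt$ bring it to that form. Hence on every smooth solution the quantities $(b_1/b_2)^2I_n(b_2w/b_1)$ change by $O(\nu)$ over times of order $\nu^{-1}$. They are adiabatic invariants in the sense familiar for one degree of freedom.\medskip

\textbf{Friction computes the actions}. For $\alpha=0$ the solution decays, and near zero $\Psi$ is close to a weighted Fourier transform. So Theorem~A gives
$$
\limsup_{t\to\infty}\sum_{n\ge1}\Big|e^{2\nu t}|\hat u_n(t)|^2-2\pi nI_n(u_0)\Big|\le K\nu .
$$
The final Fourier spectrum of any weakly damped wave is the nonlinear spectrum of its initial datum.\medskip

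\textbf{What remains open}. Theorem~C concerns convergence for fixed $u_0$, and does not exclude convergence in measure with respect to $u_0$. We do not know whether some $I^0$ violates (N). We prove nothing about the Eulerian limit of the 2D Navier--Stokes equations, which is the other question raised in \cite{KP08}.

\bigskip
\noindent{\it Agreements.} Differentials of analytic maps are extended to complex directions by linearity. Constants $K,c>0$ may change from line to line and never depend on $\nu$.

\noindent{\it Notations.} A prime on a function of $x$ means $\p_x$, and $\int$ without limits or measure means $\int_{S^1}dx$. For a functional $G$ and a vector field $Y$ we write $YG(u)=dG(u)Y(u)$. Two vector fields are used throughout:
$$
X(u)=-V(u),\qquad E(u)=u .
$$

\section{The equation and its solutions}\label{s1}

Let $H^m$ be the Sobolev space of real functions on $S^1$ with zero mean, with the norm $\|u\|_m=\|\p_x^mu\|_{L_2}$. We write $\lan\cdot,\cdot\ran$ for the scalar product in $H^0$, $\nabla$ for the gradient in $H^0$, and $\hat u_n=\int ue^{-2\pi inx}$.

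For $\alpha=0$ the problem \eqref{damped} is globally well posed in $H^0$, and smooth data give smooth solutions \cite{Bou93,Gou00}. Its solutions satisfy
$$
\|u(t)\|_0=e^{-\nu t}\|u_0\|_0 .
$$
We derive differential identities for smooth solutions. All their terms are continuous on $H^0$, so by approximation they hold for all solutions.

For $\alpha>0$ we need the following standard facts, proved in the Appendix.

\begin{lemma}\label{l1}
Let $0<\alpha\le2$ and $R_0>0$. There are $R\ge R_0$ and $T_0>0$ such that for $\|u_0\|_3\le R_0$ and $0<\nu\le1$ the problem \eqref{damped} has a unique solution $u\in C([0,T_0/\nu];H^3)$, and $\|u(t)\|_3\le R$. If $u$ and $\tilde u$ are solutions with parameters $\nu,\tilde\nu\in[0,1]$, both bounded by $R$ in $H^3$, then for $t\ge0$
\begin{equation}\label{diff}
\|u(t)-\tilde u(t)\|_0\le e^{K(R)t}\big(\|u(0)-\tilde u(0)\|_0+|\nu-\tilde\nu|\big).
\end{equation}
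\end{lemma}

\section{Preliminaries on the KdV equation}\label{s2}

Let $h^m$ be the space of complex sequences $z=(z_1,z_2,\dots)$ with the norm
$$
|z|_m^2=2\sum(2\pi n)^{2m+1}|z_n|^2 .
$$
Let $h_I$ be the space of real sequences with the norm $|I|=\sum n|I_n|$.

\begin{theorem}\label{t2.1}{\rm (see \cite{KaP} and \cite[Theorems 1.1, 1.2]{KM})}
There is a real analytic diffeomorphism $\Psi:H^0\to h^0$, $u\mapsto z$, with the following properties, where $I_n=|z_n|^2$.

1) $\Psi$ is an analytic diffeomorphism $H^m\to h^m$ for each integer $m\ge0$. Moreover, $|\Psi(u)|_0=\|u\|_0$ and $(d\Psi(0)u)_n=(2\pi n)^{-1/2}\hat u_n$.

2) The flow $\Phi_n^\sigma$ of the vector field $X_n=\p_x\nabla I_n$ multiplies $z_n$ by $e^{i\sigma}$ and fixes the other coordinates. The translation $u\mapsto u(\cdot+y)$ multiplies each $z_n$ by $e^{2\pi iny}$.

3) On $H^3$ we have $Xz_n=iW_n(I)z_n$. Each $W_n$ is analytic in a neighbourhood of the non-negative cone of $h_I$, and
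\begin{equation}\label{freq}
W_n(I)=(2\pi n)^3-6I_n+O(|I|^2)\quad\text{as }I\to0 .
\end{equation}
\end{theorem}

The torus $\T^\infty$ acts continuously on each $H^m$ by rotating the coordinates $z_n$. Its orbits are the tori $T_I$, and $\lan G\ran$ denotes the average of a functional $G$ over this action.

The reflection $u(x)\mapsto u(-x)$ acts as $z\mapsto\bar z$. Indeed, the angles in \cite{KaP} are sums of abelian integrals, taken from the left ends of the spectral gaps to the points of the Dirichlet divisor. The reflection preserves the periodic and the Dirichlet spectra and moves each of these points to the opposite sheet, so it changes the sign of each angle.

We also need the spectral formula for the actions. For a complex periodic $u\in L_2$ and $\lambda\in\C$ let $Y(x)$ be a fundamental matrix of the system
$$
Y'=AY,\qquad A=\begin{pmatrix}0&1\\ u-\lambda&0\end{pmatrix}.
$$
Put
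$$
M(x)=Y(x+1)Y(x)^{-1},\qquad \Delta(\lambda)={\rm tr}\,M,\qquad g_\lambda(x)=M_{12}(x).
$$
From $M'=[A,M]$ and the variation of constants we get
\begin{equation}\label{g}
g_\lambda'=M_{22}-M_{11},\quad g_\lambda'''=4(u-\lambda)g_\lambda'+2u'g_\lambda,\quad
d\Delta(\lambda)v=\int g_\lambda v .
\end{equation}
The functions $\Delta(\lambda)$, $g_\lambda(x)$, $g_\lambda'(x)$ are entire in $(\lambda,u)$ and bounded on bounded sets, uniformly in $x$. Hence so are their differentials.

For real $u$ the zeros of $\Delta^2-4$ are the periodic and antiperiodic eigenvalues $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\dots$. They are weakly continuous on bounded subsets of $H^0$, and so is $\Delta$, locally uniformly in $\lambda$. Let $\Gamma$ be a contour which encircles the gap $[\lambda_n^-,\lambda_n^+]$ and no other eigenvalue. Near it the root $\omega(\lambda)=\sqrt{\Delta^2(\lambda)-4}$ is single-valued, and for a suitable choice of its sign \cite[Section 7]{KaP}
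\begin{equation}\label{dI}
dI_n=-\frac1\pi\oint_\Gamma d\Delta(\lambda)\,\frac{d\lambda}{\omega(\lambda)},\qquad
X_n=-\frac1\pi\oint_\Gamma g_\lambda'\,\frac{d\lambda}{\omega(\lambda)} .
\end{equation}

\section{A commutation relation}\label{s3}

Under friction the action $I_n$ moves with the velocity $-\nu EI_n$. Here we show that the derivative of $EI_n$ along $X_n$ is a derivative along the KdV flow. In the computations $u$ is smooth.

\begin{lemma}\label{l3.1}
Let $P(x)$ be a smooth complex periodic function and
$$
v=-\tfrac12P'''+2(u-\lambda)P'+u'P .
$$
Then $d\Delta(\lambda)v=0$ and $dg_\lambda\,v=Pg_\lambda'-P'g_\lambda$.
\end{lemma}
\begin{proof}
Put
$$
B=\begin{pmatrix}-P'/2&P\\ (u-\lambda)P-P''/2&P'/2\end{pmatrix}.
$$
Then $B'+[B,A]=\left(\begin{smallmatrix}0&0\\ v&0\end{smallmatrix}\right)$. So $BY$ is a variation of $Y$ in the direction $v$. Since $B$ is periodic, the variation of $M$ is $[B,M]$. Its trace is zero, and its upper right entry is $P(M_{22}-M_{11})-P'M_{12}$.
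\end{proof}

For $P=2u+4\lambda$ we get $v=X(u)$. For $P=g_\mu$ we get $v=2(\mu-\lambda)g_\mu'$, by \eqref{g}. So for the vector field $Y_\mu(u)=g_\mu'$ and $\lambda\ne\mu$,
\begin{equation}\label{flows}
Xg_\lambda=(2u+4\lambda)g_\lambda'-2u'g_\lambda,\qquad
Y_\mu g_\lambda=\frac{g_\mu g_\lambda'-g_\mu'g_\lambda}{2(\mu-\lambda)},
\end{equation}
\begin{equation}\label{invol}
X\Delta(\lambda)=0,\qquad Y_\mu\Delta(\lambda)=\int g_\lambda g_\mu'=0 .
\end{equation}
Define
$$
\Lambda(\lambda,\mu)=\int\big(3g_\lambda'g_\mu'+(4u-2\lambda-2\mu)g_\lambda g_\mu\big).
$$

\begin{lemma}\label{l3.2}
For $\lambda\ne\mu$ we have $\ X\Lambda(\lambda,\mu)=24(\lambda-\mu)^2\,Y_\mu\big(E\Delta(\lambda)\big)$.
\end{lemma}
\begin{proof}
Write $p=g_\lambda$, $q=g_\mu$ and $Z=\int u(p'q-pq')$. Since $E\Delta(\lambda)=\int up$, relations \eqref{flows} and \eqref{invol} give
\begin{equation}\label{rhs}
Y_\mu\big(E\Delta(\lambda)\big)=-\frac{Z}{2(\lambda-\mu)} .
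\end{equation}

By \eqref{g} and \eqref{invol}, $\int p''q'=-\int p'''q=-2Z$. Also $Xp'=(2u+4\lambda)p''-2u''p$, and similarly for $q$. Integrating by parts we find
\begin{align*}
X\!\int pq&=-6\int u'pq,\\
X\!\int p'q'&=\int\big(2u'''pq-2u'p'q'\big)-8(\lambda-\mu)Z,\\
X\!\int upq&=-\int\big(u'''+2uu'+2(\lambda+\mu)u'\big)pq+2(\lambda-\mu)Z .
\end{align*}
Add these lines with the weights $-2(\lambda+\mu)$, $3$, $4$, and use $\int u'''pq=\int u'(pq)''$. The result is
$$
X\Lambda=-2\int u'Q-16(\lambda-\mu)Z,\qquad
Q=p'q'-p''q-pq''+(4u-2\lambda-2\mu)pq .
$$
By \eqref{g}, $Q'=2(\lambda-\mu)(p'q-pq')$. So $-2\int u'Q=4(\lambda-\mu)Z$, and $X\Lambda=-12(\lambda-\mu)Z$. Compare this with \eqref{rhs}.
\end{proof}

Take two disjoint contours $\Gamma$, $\Gamma'$ around the $n$-th gap, with $\Gamma$ inside $\Gamma'$, and set
\begin{equation}\label{Theta}
\Theta_n(u)=\frac1{24\pi^2}\oint_{\Gamma'}\oint_\Gamma
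\frac{\Lambda(\lambda,\mu)}{(\lambda-\mu)^2}\,\frac{d\lambda}{\omega(\lambda)}\,\frac{d\mu}{\omega(\mu)} .
\end{equation}
By Cauchy's theorem this does not depend on the contours. Locally in $u$ they can be fixed, so $\Theta_n$ is analytic on $H^0$. It is real, since $\omega(\bar\lambda)=-\overline{\omega(\lambda)}$. It is invariant under translations and under the reflection.

\begin{proposition}\label{p3}
On $H^3$ we have $\ X_n(EI_n)=X\Theta_n$.
\end{proposition}
\begin{proof}
By \eqref{dI},
$$
EI_n=-\frac1\pi\oint_\Gamma E\Delta(\lambda)\frac{d\lambda}{\omega(\lambda)},\qquad
X_n=-\frac1\pi\oint_{\Gamma'}Y_\mu\frac{d\mu}{\omega(\mu)} .
$$
By \eqref{invol} the fields $X$ and $Y_\mu$ annihilate $\omega$. So for smooth $u$ the assertion follows from Lemma~\ref{l3.2}. Both sides are continuous on $H^3$.
\end{proof}

\section{The correctors}\label{s4}

Define the analytic functionals
\begin{equation}\label{Cn}
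C_n(u)=\frac1{2\pi}\int_0^{2\pi}(\sigma-\pi)\,\Theta_n(\Phi_n^\sigma u)\,d\sigma,\qquad u\in H^0 .
\end{equation}
Translations commute with $\Phi_n^\sigma$, and the reflection conjugates $\Phi_n^\sigma$ to $\Phi_n^{-\sigma}$. So $C_n$ is invariant under translations and odd under the reflection.

\begin{theorem}\label{t4.1}
On $H^3$,
\begin{equation}\label{homol}
EI_n=2I_n+XC_n .
\end{equation}
\end{theorem}
\begin{proof}
Put $u_\sigma=\Phi_n^\sigma u$. The flows of $X$ and $X_n$ commute. Therefore Proposition~\ref{p3} and an integration by parts give
$$
XC_n(u)=\frac1{2\pi}\int_0^{2\pi}(\sigma-\pi)\frac{d}{d\sigma}(EI_n)(u_\sigma)\,d\sigma
=EI_n(u)-{\cal A}(u),
$$
where
$$
{\cal A}(u)=\frac1{2\pi}\int_0^{2\pi}\lan\nabla I_n(u_\sigma),u_\sigma\ran\,d\sigma
=\frac1{2\pi}\int_0^{2\pi}\lan\p_x^{-1}\p_\sigma u_\sigma,u_\sigma\ran\,d\sigma .
$$
The last integral is a quadratic form in the loop $u_\sigma$, and the operator $\p_x^{-1}\p_\sigma$ is symmetric on loops. Let $v_\sigma=d\Phi_n^\sigma(u)v$. Since $I_n\circ\Phi_n^\sigma=I_n$,
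$$
d{\cal A}(u)v=\frac1\pi\int_0^{2\pi}\lan\nabla I_n(u_\sigma),v_\sigma\ran\,d\sigma=2\,dI_n(u)v .
$$
As ${\cal A}(0)=0$, we get ${\cal A}=2I_n$.
\end{proof}

In particular $\lan EI_n\ran=2I_n$, so for $\alpha=0$ equation \eqref{whi} is $dI/d\tau=-2I$. But \eqref{homol} says more: the time average of $EI_n$ equals $2I_n$ along every KdV trajectory, even on a resonant torus.

\begin{lemma}\label{l4.2}
For $\|u\|_0\le R$ and $n\ge1$,
$$
|C_n(u)|+|EC_n(u)|\le K(R)\,n^{-3}\|u\|_0^3 .
$$
\end{lemma}
\begin{proof}
{\bf Step 1:} bounds in a complex ball of radius proportional to $n$. In Steps 1 and 2 all constants are absolute.

Let $u$ be complex, $\|u\|_0\le n$, and let $\lambda=\zeta^2$ with $\frac12\le|\zeta-\pi n|\le1$. In the variables $(y,y'/\zeta)$ the equation $y''=(u-\lambda)y$ is a perturbation of size $|u(x)/\zeta|$ of a rotation with frequency $\zeta$. Since $|{\rm Im}\,\zeta|\le1$, Gronwall's lemma gives
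$$
|\Delta(\lambda)-2\cos\zeta|\le K\|u\|_0/n,\qquad |g_\lambda|\le K/n,\qquad |g_\lambda'|\le K .
$$
So for a small $c_0>0$ and $\|u\|_0<c_0n$ the function $\Delta^2-4$ is close to $-4\sin^2\zeta$ on this annulus. There the root $\omega$ is analytic in $(\lambda,u)$, and $|\omega|\ge c$.

Take for $\Gamma$ and $\Gamma'$ the images of the two boundary circles. For real $u$ in the ball they encircle exactly the $n$-th gap, as one sees by deforming $u$ to $0$. Their lengths are at most $Kn$, on them $|\lambda-\mu|\ge n$, and $|\Lambda|\le K$. Hence \eqref{dI} and \eqref{Theta} extend $X_n$ and $\Theta_n$ analytically to the complex ball $\|u\|_0<c_0n$, with
$$
\|X_n\|_0\le Kn,\qquad |\Theta_n|\le K .
$$
Since $X_n(0)=0$, the Schwarz lemma gives $\|X_n(u)\|_0\le K\|u\|_0$. So for some $c_1>0$ the maps $\Phi_n^\sigma$, $0\le\sigma\le2\pi$, send the complex ball of radius $c_1n$ analytically into that of radius $c_0n$. Thus $C_n$ is analytic and bounded by $K$ for $\|u\|_0<c_1n$.\smallskip

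{\bf Step 2:} vanishing at the origin. As $\Theta_n$ is translation invariant, its linear part at $0$ vanishes and its quadratic part has the form $\sum q_j|\hat u_j|^2$. The linear part of $\Phi_n^\sigma$ preserves each $|\hat u_j|$. So up to $O(\|u\|_0^3)$ the function $\Theta_n(\Phi_n^\sigma u)$ does not depend on $\sigma$, and $C_n$ vanishes at $0$ to the third order. By Step~1 and the Schwarz lemma, $|C_n(u)|\le Kn^{-3}\|u\|_0^3$ in the ball of radius $c_1n$. Cauchy's inequality for the function $w\mapsto C_n(wu)$ in the disc $|w-1|<1$ gives the same bound for $EC_n(u)$ when $\|u\|_0<c_1n/2$.\smallskip

{\bf Step 3:} the remaining $n$. If $c_1n/2\le\|u\|_0\le R$, then $n\le2R/c_1$ and $\|u\|_0\ge c_1/2$. So it suffices to bound $C_n$ and $dC_n$ on the real ball of radius $R$ for a fixed $n$. This ball is weakly compact. By weak continuity of $\Delta$ and of the eigenvalues, finitely many pairs of contours $\Gamma,\Gamma'$ serve for all its points, with $|\omega|\ge c$ on them. Hence $\Theta_n$, $d\Theta_n$ and $dX_n$ are bounded on the ball. The flow $\Phi_n^\sigma$ preserves the ball, so $d\Phi_n^\sigma$ is bounded by Gronwall's lemma. The required bounds follow from \eqref{Cn}.
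\end{proof}

By the lemma, $C=(C_n)$ and $EC=(EC_n)$ are continuous maps from $H^0$ to $h_I$.

\section{The limiting dynamics}\label{s5}

Let $a\in C^1[0,\infty)$ with $|a|,|a'|\le1$, and consider the equation
\begin{equation}\label{var}
\dot u+V(u)=-\nu\,a(\nu t)\,u .
\end{equation}
Put $\rho(\tau)=\exp(-\int_0^\tau a\,ds)$, so that $\|u(t)\|_0=\rho(\nu t)\|u_0\|_0$.

\begin{theorem}\label{t5.1}
Let $u$ be a smooth solution of \eqref{var} with $\|u\|_0\le R$ on $[0,t]$, and let $\tau=\nu t$. Then
$$
\big|\rho(\tau)^{-2}I_n(u(t))-I_n(u_0)\big|\le
K(R)\,\nu\,n^{-3}\|u_0\|_0^3\Big(1+\rho(\tau)+\int_0^\tau\rho\,ds\Big).
$$
\end{theorem}
\begin{proof}
Along the solution, by \eqref{homol},
$$
\dot I_n=-2\nu aI_n-\nu a\,XC_n,\qquad \dot C_n=XC_n-\nu a\,EC_n .
$$
The terms $XC_n$ cancel in the derivative of $I_n+\nu aC_n$, and we get
\begin{equation}\label{main}
\frac{d}{dt}\Big(\rho^{-2}(I_n+\nu aC_n)\Big)=\nu^2\rho^{-2}\Big(a'C_n+a^2(2C_n-EC_n)\Big).
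\end{equation}
Integrate this and use Lemma~\ref{l4.2}.
\end{proof}

For $a\equiv1$ this is Theorem~A.\smallskip

\noindent{\bf Remark.} The order $\nu$ cannot be improved. Let $S_t$ be the KdV flow. For fixed $t$, by \eqref{main}, the difference in Theorem~A equals $\nu\big(C_n(u_0)-C_n(S_tu_0)\big)+o(\nu)$. If $C_n$ were a KdV integral, then by \eqref{homol} $I_n$ would be a quadratic form. It would equal $|\hat u_n|^2/(2\pi n)$, which is not conserved.\smallskip

\begin{proof}[Proof of Theorem B]
We write all functions in the time $\tau=\nu t$ and put $\JJ=\{n:I_n^0>0\}$. Constants may depend on $u_0$, and on $n$ when a single coordinate is estimated. By \eqref{main},
\begin{equation}\label{r}
I(\tau)=e^{-2\tau}\big(I^0+\nu C(u_0)+\nu r(\tau)\big),
\end{equation}
$$
r(\tau)=-e^{2\tau}C(u(\tau))+\int_0^\tau e^{2s}(2C-EC)(u(s))\,ds .
$$
By Lemma~\ref{l4.2}, $|r|\le K$. Hence
\begin{equation}\label{moduli}
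\sum_n n\big(e^\tau|z_n|-|z_n^0|\big)^2\le\sum_n n\big|e^{2\tau}I_n-I_n^0\big|\le K\nu .
\end{equation}
So $z(\tau)$ stays within $K\sqrt\nu$ of the compact convex set $\{z:|z_n|\le|z_n^0|\ \forall n\}\subset h^0$. Near this set $\Psi^{-1}$ is Lipschitz. By \eqref{moduli} and dominated convergence in $n$, it suffices to prove that for each $n\in\JJ$ the difference
$$
\delta_n(\tau)=\arg z_n(\tau)-\arg z_n^\nu(\tau),\qquad \delta_n(0)=0,
$$
tends to zero uniformly in $\tau\ge0$. Here and below $\nu$ is so small that $|z_n|\ge ce^{-\tau}$.\smallskip

{\bf Step 1:} an equation for $\delta_n$. The angle $\vp_n=\arg z_n$ satisfies
$$
\frac{d\vp_n}{d\tau}=\nu^{-1}W_n(I)-G_n(u),\qquad G_n={\rm Im}\,\frac{Ez_n}{z_n}.
$$
The analytic function $Ez_n-z_n$ vanishes at $u=0$ to the second order, and it is bounded near our compact set. So $|G_n(u(\tau))|\le Ke^{-\tau}$. Now expand $W_n$ by means of \eqref{r}. The term with $C(u_0)$ cancels $d\phi_n/d\tau$, and
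\begin{equation}\label{delta}
\frac{d\delta_n}{d\tau}=e^{-2\tau}dW_n(e^{-2\tau}I^0)\,r(\tau)-G_n(u(\tau))+O(\nu e^{-4\tau}).
\end{equation}
In particular $|d\delta_n/d\tau|\le Ke^{-\tau}$. So it is enough to show that $\delta_n(\tau)\to0$ for each fixed $\tau$.\smallskip

{\bf Step 2:} equidistribution. Let $G(s,u)$ be continuous near the set $\{(s,u):0\le s\le\tau,\ u\in T_{e^{-2s}I^0}\}$, and invariant under translations of $u$. We claim that
\begin{equation}\label{equi}
\int_0^\tau G(s,u(s))\,ds\to\int_0^\tau\lan G(s,\cdot)\ran(e^{-2s}I^0)\,ds\qquad\text{as }\nu\to0 .
\end{equation}
By \eqref{moduli} we may replace $u(s)$ by the point of $T_{e^{-2s}I^0}$ with the same angles $\vp_n$, $n\in\JJ$. Then $G$ becomes a continuous function on $[0,\tau]\times\T^\JJ$. Approximate it uniformly by a finite sum $\sum b_k(s)e^{ik\cdot\vp}$ with smooth $b_k$. After averaging this sum over translations, only $k=0$ and admissible $k$ remain.

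For admissible $k$, by Step~1,
$$
k\cdot\vp(s)=\nu^{-1}\int_0^sk\cdot W(e^{-2s'}I^0)\,ds'+\psi(s),
$$
where $\psi$ is Lipschitz uniformly in $\nu$. By (N) the analytic integrand has finitely many zeros on $[0,\tau]$. Remove small neighbourhoods of these zeros and integrate by parts on the rest. This gives $\int_0^\tau b_ke^{ik\cdot\vp}\,ds\to0$, and \eqref{equi} follows.\smallskip

{\bf Step 3:} the averages vanish. The functionals $C_m$, $EC_m$ and $G_n$ are translation invariant and odd under the reflection. The reflection preserves each torus and its Haar measure. So their averages are zero.

By \eqref{equi}, each component of the integral in the formula for $r(\tau)$ tends to zero. By Lemma~\ref{l4.2} the integral then tends to zero in $h_I$, for each $\tau$ and boundedly. Now integrate \eqref{delta}, and apply \eqref{equi} to the functional $dW_n(e^{-2s}I^0)C(u)+G_n(u)$. We obtain $\delta_n(\tau)\to0$.
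\end{proof}

The sufficient condition for (N) stated in the Introduction follows from \eqref{freq}, since
$$
k\cdot W(rI^0)=(2\pi)^3\sum n^3k_n-6r\sum k_nI_n^0+O(r^2).
$$

\section{Capture into a resonance}\label{s6}

Now let $0<\alpha\le2$. The actions satisfy $\dot I=\nu F(u)$, where
$$
F(u)=-dI(u)|\p_x|^\alpha u
$$
is a continuous map from $H^2$ to $h_I$. From now on $\JJ=\{1,5,7,8,9\}$, and $k$ is the vector supported on $\JJ$ with
$$
k_1=k_5=k_9=1,\qquad k_7=k_8=-1 .
$$
By \eqref{five}, $\sum nk_n=\sum n^3k_n=0$. Put
$$
\xi=k\cdot W(I),\qquad \theta=k\cdot\vp,\qquad f(u)=d\xi(I(u))F(u).
$$
The functionals $f$ and $\lan f\ran$ are continuous on $H^2$. Along solutions of \eqref{damped},
\begin{equation}\label{pend}
\dot\xi=\nu f(u),\qquad \dot\theta=\xi+\nu G(u),
\end{equation}
where $G$ is continuous on $H^2$ as long as $I_n>0$ for $n\in\JJ$.

The next lemma gives a resonant torus on which the resonant part of $f$ is stronger than its mean.

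\begin{lemma}\label{l6.1}
There exist a vector $I^*$ with support $\JJ$ and an angle $\theta_*$ such that

i) the vectors $l\in\Z^\JJ$ with $l\cdot W(I^*)=0$ are exactly the multiples of $k$;

ii) $\lan f\ran(I^*)>0$;

iii) the mean value of $f$ over the torus $T_*=\{u\in T_{I^*}:\theta=\theta_*\}$ is negative.
\end{lemma}

The proof is given in Section~\ref{s7}.

\begin{proof}[Proof of Theorem C]
Choose $R_0>\max_{T_{I^*}}\|u\|_3$, and take $R$, $T_0$ from Lemma~\ref{l1}. The sets
$$
\UU_\delta=\{u:\ \|u\|_3\le R,\ |I(u)-I^*|\le\delta\}
$$
are compact in $H^2$ and shrink to $T_{I^*}$ as $\delta\to0$. For all small $\delta$ we have on $\UU_\delta$
$$
|G|\le K_0,\qquad |f|\le K_0,\qquad \lan f\ran\ge c_0>0 .
$$

{\bf Step 1:} the phase cannot turn back at $\theta_*$. By i) the KdV flow $S_t$ preserves $T_*$ and is uniquely ergodic on it. So by iii) we can fix $L$ so large that
\begin{equation}\label{fejer}
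\int_{-L}^L(L-|t|)f(S_tu)\,dt+2K_0L\le-1\qquad\text{for all }u\in T_* .
\end{equation}
Let a solution lie in $\UU_\delta$ for $|t-t_0|\le L$, with $\theta(t_0)=\theta_*$ mod $2\pi$. We claim that if $\delta$ and $\nu$ are small enough, then
\begin{equation}\label{second}
\theta(t_0+L)+\theta(t_0-L)-2\theta(t_0)<0 .
\end{equation}
Indeed, by \eqref{pend} the left-hand side is at most
$$
\nu\Big(\int_{-L}^L(L-|t|)f(u(t_0+t))\,dt+2K_0L\Big).
$$
Suppose that \eqref{second} fails for a sequence of solutions with $\delta,\nu\to0$. Along a subsequence $u(t_0-L)$ converges in $H^2$ to a point of $T_{I^*}$. By \eqref{diff} and interpolation, $u(t_0+t)\to S_tu_*$ in $H^2$ uniformly for $|t|\le L$, for some $u_*\in T_{I^*}$. The condition on $\theta(t_0)$ gives $u_*\in T_*$. This contradicts \eqref{fejer}. We fix such a $\delta$.\smallskip

{\bf Step 2:} the set $U$. The map $F$ is bounded on the ball $\|u\|_3\le R$. So there is $T\le T_0$ such that, for all $\nu$, the solutions with data in
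$$
U=\{u_0:\ \|u_0\|_3<R_0,\ \ |I(u_0)-I^*|<\delta/2,\ \ -c_0T/2<\xi(I(u_0))<0\}
$$
stay in $\UU_\delta$ for $0\le t\le T/\nu$. The set $U$ is open in $H^3$. On $T_{I^*}$ the vector $F$ is supported on $\JJ$, because $dI_n=0$ where $z_n=0$. So by ii) the restriction of $\xi$ to the actions supported on $\JJ$ has a non-zero differential at $I^*$. Since $\xi(I^*)=0$, the set $U$ is not empty.\smallskip

{\bf Step 3:} the choice of $\nu_j$. Fix $u_0\in U$. Regard $\theta(t)$ as a continuous real function, with $\theta(0)$ independent of $\nu$, and put
$$
m(\nu)=\min_{0\le t\le T/\nu}\theta(t).
$$
By \eqref{diff} this is a continuous function of $\nu\in(0,1]$. Since $\xi(0)<0$ and $|\dot\xi|\le K_0\nu$, we have $\dot\theta\le-c<0$ on an interval $[0,c/\nu]$ when $\nu$ is small. So $m(\nu)\to-\infty$ as $\nu\to0$. Consequently there is a sequence $\nu_j\to0$ with
$$
m(\nu_j)=\theta_*\ \ {\rm mod}\ 2\pi .
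$$

Let the minimum be attained at $t_j$. For large $j$ we have $t_j>L$, since $\theta$ is bounded on $[0,L]$ uniformly in $\nu$. Inequality \eqref{second} cannot hold at a point of minimum. So by Step~1, $t_j>T/\nu_j-L$. At the point $t_j$ we have $\dot\theta\le0$, and then \eqref{pend} gives
$$
\xi(T/\nu_j)\le K_0(1+L)\nu_j .
$$

The curves $\tau\mapsto I(u(\tau/\nu_j))$ are uniformly Lipschitz and lie in the compact set $I(\UU_\delta)\subset h_I$. A subsequence converges uniformly to a curve $\bar I(\tau)$ in this set, and $\xi(\bar I(T))\le0$. If $\bar I$ satisfied \eqref{whi}, we would have $d\xi/d\tau=\lan f\ran\ge c_0$. This would give $\xi(\bar I(T))>c_0T/2$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{l6.1}}\label{s7}

We work on the five-gap manifold $\{z_n=0,\ n\notin\JJ\}$. On it $u$ is an analytic function of $(z_n,\bar z_n)_{n\in\JJ}$ with values in any $H^m$, and
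\begin{equation}\label{fsum}
f=\sum_{n\in\JJ}\frac{\p\xi}{\p I_n}F_n,\qquad \frac{\p\xi}{\p I_n}=-6k_n+O(|I|).
\end{equation}

{\bf Step 1:} Taylor coefficients of $u$. Number the five modes by $j=1,\dots,5$. For the $j$-th mode $n$ put $\kappa_j=2\pi k_nn$, and let $\zeta_j$ be $\sqrt{2\pi n}\,z_n$ if $k_n=1$, and $\sqrt{2\pi n}\,\bar z_n$ if $k_n=-1$. Thus
$$
\kappa=2\pi(1,5,-7,-8,9),\qquad \sum\kappa_j=\sum\kappa_j^3=0 .
$$
Put $\Pi=\prod\kappa_j$. The letter $A$ denotes a non-empty proper subset of $\{1,\dots,5\}$, and $\kappa_A=\sum_{j\in A}\kappa_j$. All the numbers $\kappa_A$ are non-zero.

By part 2) of Theorem~\ref{t2.1}, the coefficient of $\prod_{j\in A}\zeta_j$ in the Taylor series of $u$ has the form $c_Ae^{i\kappa_Ax}$. By part 1), $c_{\{j\}}=1$. Compare these coefficients in the equation $\sum W_n\p_{\vp_n}u=-u'''+3(u^2)'$. We get
$$
\Big(\sum_{j\in A}\kappa_j^3-\kappa_A^3\Big)c_A=3\kappa_A\sum_{\emptyset\ne B\subsetneq A}c_Bc_{A\setminus B}.
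$$
For $A=\{i,j\}$ the bracket equals $-3\kappa_i\kappa_j(\kappa_i+\kappa_j)$, and for the complement $A^c$ it has the opposite value. Hence
$$
c_{\{i,j\}}=-\frac2{\kappa_i\kappa_j},\qquad c_{\{i,j\}^c}=-\frac{4(\kappa_i+\kappa_j)}{\Pi}.
$$
Define $y_A=c_Ac_{A^c}/\kappa_A$, and abbreviate $y_j=y_{\{j\}}$, $y_{ij}=y_{\{i,j\}}$. Then $y_{A^c}=-y_A$, and
\begin{equation}\label{yij}
y_{ij}=\frac8{\Pi\,\kappa_i\kappa_j},\qquad \sum_{i<j}y_{ij}=0 .
\end{equation}
The last sum is proportional to the third elementary symmetric function of $\kappa$, which vanishes by Newton's identity. For $|A|=4$ the bracket is zero, so the recursion does not determine $y_j$. We shall get it from Theorem~\ref{t4.1}.\smallskip

{\bf Step 2:} the resonant coefficient. For a functional $G$ let $[G]$ be the coefficient of $\zeta_1\cdots\zeta_5$ in its Taylor series. Since $\nabla I_n=\p_x^{-1}\p_{\vp_n}u$, for the $j$-th mode $n$ and any $\beta\ge0$ we have
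\begin{equation}\label{coef}
\big[dI_n(u)|\p_x|^\beta u\big]=k_n\sum_{A\ni j}|\kappa_A|^\beta y_A .
\end{equation}
For $\beta=0$ the left-hand side equals $[2I_n+XC_n]=i(\sum\kappa_l^3)[C_n]=0$. So $\sum_{A\ni j}y_A=0$. By \eqref{yij} this reads
$$
2y_j-\sum_iy_i+2\sum_{i\ne j}y_{ij}=0 .
$$
Summing over $j$ gives $\sum y_i=0$. Therefore $y_j=-\sum_{i\ne j}y_{ij}$.

Now use \eqref{coef} with $\beta=\alpha$:
\begin{align*}
\sum_{n\in\JJ}k_n[F_n]&=-\sum_A|A|\,|\kappa_A|^\alpha y_A
=3\sum_j|\kappa_j|^\alpha y_j+\sum_{i<j}|\kappa_i+\kappa_j|^\alpha y_{ij}\\
&=\frac8\Pi\sum_{i<j}\frac{|\kappa_i+\kappa_j|^\alpha-3|\kappa_i|^\alpha-3|\kappa_j|^\alpha}{\kappa_i\kappa_j}.
\end{align*}
The last sum is $(2\pi)^{\alpha-2}\Sigma(\alpha)/2520$, where
\begin{align*}
\Sigma(\alpha)={}&-362-112\cdot2^\alpha-63\cdot3^\alpha-1275\cdot5^\alpha+144\cdot6^\alpha+966\cdot7^\alpha\\
&+1104\cdot8^\alpha-783\cdot9^\alpha+280\cdot10^\alpha+56\cdot14^\alpha+45\cdot15^\alpha .
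\end{align*}
Note that $\Sigma(0)=0$. With $d_m=(m+1)^\alpha-m^\alpha>0$, summation by parts gives
\begin{align*}
\Sigma(\alpha)={}&362d_1+474d_2+537(d_3+d_4)+1812d_5+1668d_6+702d_7\\
&-402d_8+381d_9+101(d_{10}+d_{11}+d_{12}+d_{13})+45d_{14}.
\end{align*}
For $0<\alpha\le2$ we have $d_8\le\frac87d_7$. So $\Sigma(\alpha)>0$, and by \eqref{fsum} $[f]\ne0$.

Let $\bar f(I,\theta)$ be the mean of $f$ over $\{u\in T_I:k\cdot\vp=\theta\}$. Its mean in $\theta$ is $\lan f\ran(I)$. Its first Fourier coefficient in $\theta$ is
$$
\big([f]+O(|I|)\big)\prod_{n\in\JJ}\sqrt{2\pi nI_n}.
$$
This is non-zero when the five actions are small and positive.\smallskip

{\bf Step 3:} the choice of $I^*$. The function $\lan f\ran$ is analytic in $(z,\bar z)$ and rotation invariant, so it is analytic in $I\in\R^\JJ$ near zero. By \eqref{freq},
$$
\xi=-6\sum k_nI_n+O(|I|^2),\qquad
\lan f\ran=12\sum k_n(2\pi n)^\alpha I_n+O(|I|^2).
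$$
The two linear forms are independent. They have a common zero $\tilde I$ with positive entries. Indeed, the mean of $7^\alpha$ and $8^\alpha$ lies strictly between $1$ and $9^\alpha$, so it is a convex combination of $1,5^\alpha,9^\alpha$ with positive weights. By the implicit function theorem there is a curve $I(\e)=\e\tilde I+O(\e^2)$ on which $\xi=\lan f\ran=0$, and along which $d\xi$ and $d\lan f\ran$ are independent.

Fix a small $\e>0$. By Step~2 the function $\bar f(I(\e),\cdot)$ has zero mean and is not identically zero. So it is negative at some $\theta_*$. It stays negative there for all $I$ near $I(\e)$. Hence ii) and iii) hold on a non-empty open subset of the hypersurface $\{\xi=0\}$.

By \eqref{freq} the map $I\mapsto(W_n)_{n\in\JJ}$ is a diffeomorphism near zero. It sends this subset onto an open subset of the hyperplane $k^\perp$. Almost every point of that hyperplane is orthogonal to no integer vector other than the multiples of $k$. Taking $I^*$ to be the preimage of such a point, we also obtain i). \qed

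\section{Appendix}

We prove Lemma~\ref{l1}. Local existence in $H^3$ follows by the usual energy method, since the damping is dissipative in every Sobolev norm. So it suffices to give the a-priori estimates.

The norm $\|u\|_0$ does not increase. KdV has an integral of the form
$$
J_3(u)=\|u\|_3^2+\int p(u,u',u''),
$$
where $p$ is a polynomial. By interpolation it satisfies
$$
\|u\|_3^2\le2J_3(u)+P(\|u\|_0),\qquad J_3(u)\le P(\|u\|_3),
$$
see e.g.\ the appendix of \cite{KP08}. Here and below $P$ denotes increasing polynomials. After one integration by parts, the differential of $\int p$ in a direction $v$ is bounded by $P(\|u\|_3)\|v\|_1$. For $v=|\p_x|^\alpha u$ and $\alpha\le2$ we have $\|v\|_1\le\|u\|_3$. The term $\|u\|_3^2$ contributes with the good sign. So
$$
\frac{d}{dt}J_3(u)\le\nu P(\|u\|_3).
$$
This bounds $\|u\|_3$ by some $R(R_0)$ for $\nu t\le T_0(R_0)$.

For $w=u-\tilde u$ we have
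\begin{align*}
\frac12\frac{d}{dt}\|w\|_0^2&=\frac32\int(u+\tilde u)'w^2-\nu\lan|\p_x|^\alpha w,w\ran-(\nu-\tilde\nu)\lan|\p_x|^\alpha\tilde u,w\ran\\
&\le K\|w\|_0\big(\|w\|_0+|\nu-\tilde\nu|\big).
\end{align*}
This gives uniqueness and \eqref{diff}.

\begin{thebibliography}{VMSM26}

\bibitem[AKN]{AKN} V.~I.~Arnold, V.~V.~Kozlov and A.~I.~Neishtadt, \emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed., Springer, 2006.

\bibitem[BDY16]{BDY16} M.~Bertola, B.~Dubrovin and D.~Yang, \emph{Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\cal M}_{g,n}$}, Physica D \textbf{327} (2016), 30--57.

\bibitem[Bou93]{Bou93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem[DBD21]{DBD21} J.~Durnin, M.~J.~Bhaseen and B.~Doyon, \emph{Nonequilibrium dynamics and weakly broken integrability}, Phys. Rev. Lett. \textbf{127} (2021), 130601.

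\bibitem[DM11]{DM11} S.~Yu.~Dobrokhotov and D.~S.~Minenkov, \emph{Remark on the phase shift in the Kuzmak--Whitham ansatz}, Teoret. Mat. Fiz. \textbf{166} (2011), 350--365.

\bibitem[Dob88]{Dob88} S.~Yu.~Dobrokhotov, \emph{Resonance correction to an adiabatically perturbed finite-zonal almost periodic solution of the Korteweg--de Vries equation}, Mat. Zametki \textbf{44} (1988), 551--555.

\bibitem[FFM]{FFM} H.~Flaschka, M.~G.~Forest and D.~W.~McLaughlin, \emph{Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 739--784.

\bibitem[Gou00]{Gou00} O.~Goubet, \emph{Asymptotic smoothing effect for weakly damped forced Korteweg--de Vries equations}, Discrete Contin. Dyn. Syst. \textbf{6} (2000), 625--644.

\bibitem[HK14]{HK14} G.~Huang and S.~B.~Kuksin, \emph{KdV equation under periodic boundary conditions and its perturbations}, Nonlinearity \textbf{27} (2014); arXiv:1309.1597.

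\bibitem[Hu13]{Hu13} G.~Huang, \emph{An averaging theorem for a perturbed KdV equation}, Nonlinearity \textbf{26} (2013); arXiv:1301.1585.

\bibitem[Hu15]{Hu15} G.~Huang, \emph{On long time dynamics of perturbed KdV equations}, J. Differential Equations \textbf{259} (2015); arXiv:1310.5462.

\bibitem[Hu26]{Hu26} G.~Huang, \emph{Long-time stability of KdV actions near finite-gap tori under Hamiltonian perturbations}, arXiv:2610.34601.

\bibitem[KaP]{KaP} T.~Kappeler and J.~P\"oschel, \emph{KdV \& KAM}, Springer, 2003.

\bibitem[KM]{KM} T.~Kappeler and J.-C.~Molnar, \emph{On the extension of the frequency maps of the KdV and the KdV2 equations}, arXiv:1605.06690.

\bibitem[KP08]{KP08} S.~B.~Kuksin and A.~L.~Piatnitski, \emph{Khasminskii--Whitham averaging for randomly perturbed KdV equation}, J. Math. Pures Appl. \textbf{89} (2008), 400--428.

\bibitem[Kri88]{Kri88} I.~M.~Krichever, \emph{The averaging method for two-dimensional ``integrable'' equations}, Funct. Anal. Appl. \textbf{22} (1988), 200--213.

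\bibitem[Ku10]{Ku10} S.~B.~Kuksin, \emph{Damped-driven KdV and effective equations for long-time behaviour of its solutions}, Geom. Funct. Anal. \textbf{20} (2010), 1431--1463.

\bibitem[OS70]{OS70} E.~Ott and R.~N.~Sudan, \emph{Damping of solitary waves}, Phys. Fluids \textbf{13} (1970), 1432--1434.

\bibitem[SM23]{SM23} F.~M.~Surace and O.~Motrunich, \emph{Weak integrability breaking perturbations of integrable models}, arXiv:2302.12804.

\bibitem[VMSM26]{VMSM26} S.~Vanovac, C.~McCarthy, F.~M.~Surace and O.~I.~Motrunich, \emph{Weak integrability breaking perturbations in classical integrable models on the lattice}, arXiv:2603.11712.

\bibitem[Wh]{Wh} G.~B.~Whitham, \emph{Linear and nonlinear waves}, Wiley, 1974.

\end{thebibliography}

\end{document}
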